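\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Mahler's problem over finite fields is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P,Q\in\F_q[X]\setminus\{0\}$ be coprime with $\deg P>\deg Q$. A nonzero formal Laurent series $\alpha$ is a \emph{$Z$-number} for a set $S$ if all fractional parts $\{\alpha(P/Q)^n\}$, $n\ge0$, lie in $S$. We prove that whenever $Q$ is not constant, there is a finite union of discs $S$ for which no algorithm decides whether a given disc contains a $Z$-number. For constant $Q$ the question is decidable. For a dense set of bases, including $(X^2+1)/X$ over $\F_2$, we show that the mere existence of a $Z$-number for a given $S$ is undecidable, and in fact $\Sigma^0_2$-complete. The main step is that a finite automaton which can multiply by one irrational algebraic power series is able to simulate Turing machines.
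\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the analogue of Mahler's $3/2$-problem for formal Laurent series over a finite field. Questions on powers modulo one often become tractable in this setting, because Christol's Theorem turns algebraic series into finite automata. We show that Mahler's problem goes the other way. In every rational base that is not a polynomial it can express the halting problem, and the proof of this rests on Christol's Theorem.

Mahler~\cite{M68} asked whether there is a real $\xi>0$ with $\{\xi(3/2)^n\}\in[0,1/2)$ for all $n\ge0$. Much of the later work deals with a more general question: given coprime integers $a>b\ge2$, which finite unions of intervals $S$ contain a whole sequence $(\{\xi(a/b)^n\})_{n\ge0}$ with $\xi>0$? Flatto, Lagarias and Pollington~\cite{FLP} excluded intervals of length less than $1/a$. Akiyama, Frougny and Sakarovitch~\cite{AFS} used rational base number systems to find sets that do contain such a sequence. Kari and Kopra~\cite{KK} showed that $S$ can be arbitrarily small and contain one, and that it can have measure arbitrarily close to $1$ and contain none.

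Over finite fields, Allouche {\it et al.}~\cite{ADKK} studied the distribution of the powers of an algebraic series by means of automata. Loquias, Mkaouar, Scheicher and Thuswaldner~\cite{LMST} introduced digit expansions in base $P/Q$. They proved that the language of these expansions is not regular, that the algebraic series are those with automatic expansions, and they described the $\alpha$ for which $\{\alpha(P/Q)^n\}$ eventually stays in one particular set. It is natural to look for a criterion that settles Mahler's problem for an arbitrary finite union of discs. Our results say that no effective criterion exists.

To state them, write $Z_\beta(S)$ for the set of $\alpha\in\F_q((X^{-1}))\setminus\{0\}$ with $\{\alpha\beta^n\}\in S$ for all $n\ge0$, where $\beta=P/Q$. If $\deg Q=0$, one can decide whether $Z_\beta(S)$ meets a given disc (Section~\ref{sec:2}). If $\deg Q\ge1$, this is undecidable, even for one fixed finite union of discs $S$ (Theorem~\ref{main}). As a consequence, a disc can contain $Z$-numbers but no computable one (Corollary~\ref{noncomp}). Moreover, one cannot decide whether a given B\"uchi automaton accepts some digit string in base $P/Q$ (Corollary~\ref{buchi}). For the bases $\beta=1/(Y-Y^p)$, where $p$ is the characteristic and $Y$ is a rational function of negative degree, no initial disc is needed: the condition $Z_\beta(S)\ne\emptyset$ is $\Sigma_2^0$-complete (Theorem~\ref{AS}). These bases are dense, and they include the running example $(X^2+1)/X$ of~\cite{LMST}.

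The model for such statements is Conway's theorem~\cite{Conway} on generalized Collatz maps, sharpened by Kurtz and Simon~\cite{KS}. There the program is stored in a list of multipliers. Here the multiplier is fixed in advance, and only the target set and the initial disc are at our disposal. Multiplication by irrational scalars is also known to cause undecidability in first-order theories of the reals~\cite{HT}, but quantifier alternation is not available to us. We borrow from~\cite{KK} the idea of rescaling $\alpha$ in order to pass from conditions on several consecutive terms to a condition on one term. The self-similarity that we exploit is familiar from linear cellular automata (see {\it e.g.}~\cite{GNT}). Our arguments need positive characteristic and say nothing about Mahler's original question.

In Section~\ref{sec:3} we translate Mahler's problem into a question on finite automata that read power series $B$ together with $\theta B$, where $\theta$ is a fixed irrational algebraic series. Section~\ref{sec:4} derives from Christol's Theorem that $\theta$ has long repetitions on all scales. In Section~\ref{sec:5} these repetitions are used to copy blocks of data and to measure time, and Section~\ref{sec:6} assembles a simulation of Turing machines. Section~\ref{sec:7} gives a different simulation, which needs no initialization, for the special bases mentioned above.

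\section{$Z$-numbers with respect to rational bases}\label{sec:2}

Let $\F_q$ have characteristic $p$. On $\F_q((X^{-1}))$ we use the absolute value $|\alpha|=q^{\deg\alpha}$ and the decomposition $\alpha=\lfloor\alpha\rfloor+\{\alpha\}$ into a polynomial and an element of $\T=\{x:|x|<1\}$. A \emph{disc} is a set $\{x:|x-\gamma|<q^h\}$ with $h\in\Z$. Its center $\gamma$ can be taken to be a Laurent polynomial, so a disc has a finite description. A finite union of discs is called a \emph{simple set}.

\begin{definition}[$Z$-numbers]
Let $P,Q\in\F_q[X]\setminus\{0\}$ be coprime with $\deg P>\deg Q$, and put $\beta=P/Q$. For a simple set $S\subseteq\T$, the \emph{$Z$-numbers} for $S$ in base $\beta$ are the elements of
\[
Z_\beta(S)=\{\alpha\in\F_q((X^{-1}))\setminus\{0\}\,:\,\{\alpha\beta^n\}\in S\text{ for all }n\ge0\}.
\]
\end{definition}

We keep the notation $\beta=P/Q$ throughout. Polynomial bases cause no difficulty.

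\begin{proposition}\label{poly}
If $\deg Q=0$, there is an algorithm that decides for a given simple set $S\subseteq\T$ and a given disc $D$ whether $Z_\beta(S)\cap D\neq\emptyset$.
\end{proposition}

\begin{proof}
In this case $\{\alpha\beta^n\}$ depends only on $x=\{\alpha\}$. The expansion $x=\sum_{i\ge1}d_i\beta^{-i}$ with $d_i\in\F_q[X]$ and $\deg d_i<\deg\beta$ identifies $\T$ with a full shift, on which $x\mapsto\{\beta x\}$ is the shift map. Simple sets become finite unions of cylinders. So we have to decide whether a given subshift of finite type meets a given finite union of cylinders (in a point other than $0$, if $D\subseteq\T$). This is a question about paths in a finite graph.
\end{proof}

For general bases we have the following upper bounds in the arithmetical hierarchy (see~\cite{Soare} for this notion).

\begin{lemma}\label{upper}
For simple sets $S\subseteq\T$ and $D\not\ni0$, the condition $Z_\beta(S)\cap D\ne\emptyset$ is $\Pi_1^0$. The condition $Z_\beta(S)\neq\emptyset$ is $\Sigma_2^0$.
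\end{lemma}

\begin{proof}
The sets $\{\alpha\in D:\{\alpha\beta^n\}\in S\text{ for }0\le n\le k\}$ are simple, hence compact, and computable from $k$. Their intersection is nonempty if and only if each of them is. For the second assertion, quantify over the discs that do not contain $0$.
\end{proof}

\section{From $Z$-numbers to automata}\label{sec:3}

We write $F[n]$ for the coefficient of $z^n$ in $F\in\F_q((z))$, and we think of $n$ as time. A series is \emph{algebraic} if it is algebraic over $\F_q(z)$, and \emph{irrational} if it is not in $\F_q(z)$.

\begin{definition}[$\theta$-automaton]
Let $\theta\in\F_q[[z]]$. A \emph{$\theta$-automaton} with $N$ \emph{tracks} is a finite directed graph whose edges are labelled by elements of $\F_q^N\times\F_q^N$. A \emph{run} consists of a vector $B\in\F_q((z))^N$, an integer $n_0$, and an infinite path $(e_n)_{n\ge n_0}$ such that $e_n$ has the label $(B[n],(\theta B)[n])$ for all $n\ge n_0$. We call $B[n]$ the \emph{input} and $(\theta B)[n]$ the \emph{output} at time $n$. The run is \emph{clean} if $n_0=0$ and $B\in\F_q[[z]]^N$.
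\end{definition}

Note that the output at time $n$ depends only on the inputs up to time $n$.

We regard $\F_q((z))$ as a subfield of $\F_q((X^{-1}))$ by setting $z=1/\beta$. Let $\res(\alpha)$ be the coefficient of $X^{-1}$ in $\alpha$, and put
\[
\sigma(\alpha)=\sum_{n\in\Z}\res(\alpha\beta^n)\,z^n\in\F_q((z)).
\]
The map $\sigma$ is $\F_q$-linear, continuous, and commutes with multiplication by $z$. It is therefore a nonzero $\F_q((z))$-linear form on $\F_q((X^{-1}))$.

\begin{lemma}\label{local}
Let $c_1,\dots,c_h\in\F_q[X,\beta]$ and $k\ge1$. For any condition on the tuple $(\sigma(c_i\alpha)[n+j])_{1\le i\le h,\,0\le j<k}$ one can compute $g\ge0$ and a simple set $S\subseteq\T$ such that, for all $\alpha$ and $n$, the condition holds if and only if $\{Q^{-g}\alpha\beta^n\}\in S$.
\end{lemma}

\begin{proof}
Choose $g$ such that all $Q^gc_i\beta^j$ are polynomials. With $y=Q^{-g}\alpha\beta^n$ we have $\sigma(c_i\alpha)[n+j]=\res(Q^gc_i\beta^j\{y\})$, and this depends only on a bounded number of coefficients of $\{y\}$.
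\end{proof}

Next we pack all tracks of a $\theta$-automaton $\A$, together with the path, into a single series. Assign to the edges $e$ distinct vectors $(w_1,\dots,w_h)\in\F_q^h$ whose first $N$ entries form the input label of $e$. Let $L\ge2h+3$ be a power of $q$, and let
\[
\kappa(e)=1\,1\,0\,w_1\,0\,w_2\,0\cdots w_h\,0\,0\cdots0
\]
have length $L$. Counting from $0$, the letter $w_i$ is in position $2i+1$. A \emph{code} of $e$ is a pair $(\kappa(e),v)$, where $v\in\F_q^L$ carries the output label of $e$ in the positions $3,5,\dots,2N+1$. Codes of paths are formed by concatenation. We call $(F,G)\in\F_q((z))^2$ \emph{admissible} if, for each $n\ge0$, its coefficients at the times $n,\dots,n+3L-1$ form a factor of a code of a finite path.

Two adjacent nonzero letters occur in the first component of a code exactly where a word $\kappa(e)$ begins. Hence an admissible pair is the code of an infinite path from some time $\varphi\in[0,L)$ on. If moreover
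\begin{equation}\label{FG}
G=\theta(z^L)F,
\end{equation}
then $B_i=\sum_{n\in\Z}F[\varphi+nL+2i+1]z^n$ satisfies $(\theta B_i)[n]=G[\varphi+nL+2i+1]$, and we obtain a run of $\A$. Conversely, every run can be shifted so that $n_0=0$, and it then yields an admissible pair satisfying~\eqref{FG} with $\varphi=0$. For a clean run we may take $F\in\F_q[[z]]$.

\begin{proposition}\label{reduction}
Let $\deg Q\ge1$. There is an irrational algebraic $\theta\in\F_q[[z]]$ such that for each $\theta$-automaton $\A$ there is a simple set $S\subseteq\T$ with the following property. For each nonempty finite path $w$ in $\A$ one can compute a simple set $D_w\not\ni0$ which meets $Z_\beta(S)$ if and only if some clean run begins with $w$. From any element of $Z_\beta(S)\cap D_w$ such a run can be computed.
\end{proposition}

\begin{proof}
Write $\beta=P_0(\xi)/Q_0(\xi)$ in lowest terms with $\xi=X^{p^e}$ and $e$ maximal. Then $\xi$ is separable of degree $\deg P_0$ over $\F_q(z)$. Over $\F_q((z))$ it generates $\F_q((\xi^{-1}))$, which has degree $r=\deg P_0-\deg Q_0<\deg P_0$. Thus
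\[
\xi^r=\sum_{j<r}\theta_j\xi^j
\]
with algebraic $\theta_j\in\F_q((z))$, and some $\theta_i$ is irrational. Write $\theta_i=\eta+\theta$ with $\eta\in z^{-1}\F_q[z^{-1}]$ and $\theta\in\F_q[[z]]$.

Let $L$ be the length of the codes for $\A$. By separability the elements $\xi^{jL}$, $j<r$, are linearly independent over $\F_q((z))$, and so are the linear forms $\alpha\mapsto\sigma(\xi^{jL}\alpha)$. Choose $\alpha_0$ with $\sigma(\xi^{iL}\alpha_0)=1$ and $\sigma(\xi^{jL}\alpha_0)=0$ for $j\ne i$. For arbitrary $\alpha$ put
\[
F=\sigma(\xi^{iL}\alpha),\qquad G=\sigma\big((\xi^{rL}-\eta(z^L)\xi^{iL})\alpha\big).
\]
Since $\xi^{rL}=\sum_{j<r}\theta_j(z^L)\xi^{jL}$, relation~\eqref{FG} holds whenever $\sigma(\xi^{jL}\alpha)=0$ for all $j\neq i$, $j<r$. By Lemma~\ref{local} there are $g$ and $S$ such that $Q^{-g}\alpha\in Z_\beta(S)$ if and only if $(F,G)$ is admissible and $\sigma(\xi^{jL}\alpha)[n]=0$ for these $j$ and all $n\ge0$.

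Let $D_w$ consist of the elements $Q^{-g}\alpha$ for which $|\alpha|\le|\alpha_0|$, all $\sigma(\xi^{jL}\alpha)$ with $j<r$ lie in $\F_q[[z]]$, and $F$ begins with $\kappa(w)$. Because $\alpha$ is bounded, these are finitely many conditions on finitely many coefficients. So $D_w$ is a simple set computable from $w$, and $0\notin D_w$. An element of $Z_\beta(S)\cap D_w$ gives an admissible pair with~\eqref{FG}, $\varphi=0$ and $F\in\F_q[[z]]$, hence a clean run beginning with $w$. Conversely, if such a run is coded by $F\in\F_q[[z]]$, then $Q^{-g}F\alpha_0\in Z_\beta(S)\cap D_w$.
\end{proof}

\section{Repetitions in algebraic power series}\label{sec:4}

In Sections~\ref{sec:4} and~\ref{sec:5} we fix an irrational algebraic series $\theta\in\F_q[[z]]$. For a power $\ell$ of $q$ let $\K_\ell$ be the set of the sequences $(\theta[n\ell+i])_{n\ge0}$ with $0\le i<\ell$. Christol's Theorem (\cite{Christol,CKMR}, see also \cite[Theorems~6.6.2 and~12.2.5]{AS}) says that the union of all $\K_\ell$ is finite. As $\K_\ell$ determines $\K_{q\ell}$, there is a power $K_0>1$ of $q$ such that $\K_\ell$ is the same set $\K$ for all $\ell=K_0,K_0^2,K_0^3,\dots$. We call these numbers $\ell$ the \emph{scales}.

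Put $\tau(n)=(v_n)_{v\in\K}$ for $n\ge0$ and $\tau(n)=0$ for $n<0$. This sequence takes finitely many values, and on every scale $\ell$ we have
\begin{equation}\label{type}
\tau(n)=\tau(n')\iff\theta[n\ell+i]=\theta[n'\ell+i]\text{ for }0\le i<\ell.
\end{equation}
Since $\theta$ is irrational, $\tau$ is not eventually periodic.

\begin{lemma}\label{windows}
There are an integer $c\ge1$ and an infinite set $\B\subseteq\N$ with the following properties.
\begin{enumerate}
\item The word $\pi(n)=\tau(n-3)\tau(n-2)\cdots\tau(n+c+1)$ is the same for all $n\in\B$.
\item Let $\ell$ be a scale, $b\in\B$, and let $H\neq0$ be a Laurent polynomial with exponents in $[-2\ell,3\ell)$. Then $\theta H$ has a nonzero coefficient at some time in $[b\ell,(b+c)\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a word \emph{recurrent} if it occurs infinitely often in $(\tau(n))_{n\ge0}$. We start with the classical argument of Morse and Hedlund. For each $k$ some word of length $k$ has two different recurrent extensions by one letter to the right, since otherwise $\tau$ would be eventually periodic. By compactness there are two sequences indexed by $\Z$, with recurrent factors only, which agree at all negative indices and differ at $0$. At least one of them, say $\tau^*$, is not periodic.

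The sequences $n\mapsto\tau^*(n+x)_v$ with $v\in\K$ and $|x|\le3$ span a vector space $E$ of finite dimension. After shifting $\tau^*$ we may assume that, for some $c$, only the zero element of $E$ vanishes on $[0,c)$. Let $\B$ be the set of $b\ge3$ with $\pi(b)=\tau^*(-3)\cdots\tau^*(c+1)$. It is infinite and satisfies~(1).

Fix a scale $\ell$, and for $0\le i<\ell$ let $v(i)\in\K$ be the sequence $(\theta[n\ell+i])_{n\ge0}$. Define a two-sided series $\theta^*$ by $\theta^*[n\ell+i]=\tau^*(n)_{v(i)}$. If $\theta H$ vanishes on $[b\ell,(b+c)\ell)$, then $\theta^*H$ vanishes on $[0,c\ell)$. For each $i\in[0,\ell)$ the sequence $n\mapsto(\theta^*H)[n\ell+i]$ belongs to $E$, so $\theta^*H=0$. A two-sided sequence over $\F_q$ that satisfies a nontrivial linear recurrence is periodic. Hence $\theta^*$ is periodic. Since the $v(i)$ exhaust $\K$, so is $\tau^*$, a contradiction.
\end{proof}

We fix $c$ and $\B$, and thin out $\B$ so that any two of its elements differ by at least $3$. We call $\pi(n)$ the \emph{pattern} at $n$. By~\eqref{type}, if $W$ is a polynomial of degree less than $\ell$ and $\pi(n)=\pi(n-s)$, then
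\begin{equation}\label{cancel}
\theta\,(1-z^{s\ell})\,W\ \text{ vanishes on }\ [(n-2)\ell,(n+c+2)\ell).
\end{equation}

\begin{example}
Let $q=2$ and $\theta=\sum_{j\ge0}z^{2^j}$. We can take $K_0=4$. Then $\tau(n)$ records, for $n\ge0$, whether $n$ is zero, a power of $2$, or neither. Lemma~\ref{windows} holds with $c=5$ and $\B=\{2^k-2:k\ge4\}$, because $\theta H$ shows an exact copy of $H$ around the time $2^k\ell$.
\end{example}

\section{Copying data and measuring time}\label{sec:5}

A $\theta$-automaton has two handicaps. It cannot count the time, and it cannot erase a track, since old inputs may affect the output forever. In this section we assume that it is told the approximate time for a while. We show that it can then cancel old inputs where they disturb, and that it can find the next time signal on its own.

Let $\ell$ be a scale. A \emph{clock} is a finite increasing sequence of integers $t_1,t_2,\dots$, called \emph{ticks}, with $n\ell\le t_n<(n+2)\ell$. The \emph{zones} $I_m=[t_{m-2},t_{m+1})$ and $J_n=[t_{n-2},t_{n+c})$ then satisfy
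\begin{equation}\label{zones}
\begin{aligned}
[m\ell,(m+1)\ell)&\subseteq I_m\subseteq[(m-2)\ell,(m+3)\ell),\\
[n\ell,(n+c)\ell)&\subseteq J_n\subseteq[(n-2)\ell,(n+c+2)\ell).
\end{aligned}
\end{equation}

\begin{definition}[Routine]
A \emph{routine} is a finite list of instructions of the following kinds for finitely many tracks.
\begin{itemize}
\item \emph{Guess}: the input of a track is arbitrary during $I_m$.
\item \emph{Test}: the output of a track must vanish during $J_n$.
\item \emph{Transfer}: during $I_m$, add or subtract the simultaneous input of another track to the input of a track.
\item \emph{Pulse}: add $1$ to the input of a track at time $t_m$.
\end{itemize}
Apart from this, all inputs from time $\ell$ on are zero. The earlier input of a track is an arbitrary polynomial of degree less than $\ell$, called its \emph{old content}. The routine \emph{ends by tick $n$} if it mentions no tick after $t_n$. It is \emph{rigid} if, for every scale, every clock under consideration and all old contents, exactly one choice of the guesses passes all tests. In that case we say that a polynomial $W$ with $\deg W<\ell$ is \emph{available at $m$} if the input of a specified track during $I_m$ is $\pm z^{m\ell}W$, with a specified sign.
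\end{definition}

A routine does not depend on $\ell$. A finite automaton that knows the index of the last tick can therefore carry it out on every scale. All our guesses are controlled by the following observation.

\begin{lemma}\label{guess}
Let $b<b'$ be in $\B$, let $m\ge0$ and $m'=m+b'-b$, and let $\deg W<\ell$. If $\Gamma$ has its exponents in $I_{m'}$, then $\theta\,(z^{m\ell}W+\Gamma)$ vanishes on $J_{m+b'}$ if and only if $\Gamma=-z^{m'\ell}W$.
\end{lemma}

\begin{proof}
The stated $\Gamma$ works by~\eqref{cancel} and~\eqref{zones}, because $\pi(b')=\pi(b)$. Two choices that work differ by $z^{m'\ell}H$, where $H$ has exponents in $[-2\ell,3\ell)$ and $\theta H$ vanishes on $[b\ell,(b+c)\ell)$. Lemma~\ref{windows} gives $H=0$.
\end{proof}

Let $u<u'$ be in $\B$ and $s=u'-u$. To \emph{read a track with $(u,u')$} means to guess on it during $I_s$ and to test it during $J_{u'}$. By Lemma~\ref{guess} with $m=0$, this is rigid. It makes the old content $G$ available at $s$, and the total input of the track becomes $(1-z^{s\ell})G$. Inputs from time $t_{u'+c}$ on do not affect this conclusion.

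\begin{lemma}\label{hop}
Let $u<u'$ and $b<b'$ be in $\B$. Suppose that $m\ge u'+c+2$ and
\[
\pi(m+b')=\pi\big(m+b'-(u'-u)\big).
\]
If $W$ is available at $m$, then it can be made available at $m+b'-b$ by adding one track and instructions that end by tick $m+b'+c$. Rigidity is preserved.
\end{lemma}

\begin{proof}
Read the new track with $(u,u')$. By~\eqref{cancel}, its input so far contributes nothing to the output during $J_{m+b'}$. Now transfer $z^{m\ell}W$ to it during $I_m$, guess during $I_{m+b'-b}$, and test during $J_{m+b'}$. Lemma~\ref{guess} applies.
\end{proof}

The hypothesis on patterns may fail for a given step. The pigeonhole principle provides enough good steps to reach every distant target in a residue class. Let $b_0<b_1$ be the two smallest elements of $\B$ and put $a=b_1-b_0$. Fix elements $f_1<f_2<\cdots$ of $\B$ that are congruent to each other modulo $a$.

\begin{lemma}\label{transport}
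There is an integer $M$ with the following property. If $W$ is available at $m\ge M$, and if $m'\ge m+M$ and $m'\equiv m\pmod a$, then $W$ can be made available at $m'$ by adding tracks and instructions that end by tick $m'+M$. Rigidity is preserved.
\end{lemma}

\begin{proof}
Let $R$ exceed the number of patterns, and put $\rho=f_{R+1}$ and $\lambda=f_1+\rho+b_1+c+3$. Let $R'$ exceed the number of factors of length $2\lambda+1$ of $\tau$. We take $M=f_{R'+1}+f_R+b_1+c+2$.

First we make $W$ available along a short progression. Among the numbers $m+f_2,\dots,m+f_{R'+1}$ there are two, say $m+f_h<m+f_i$, that are centers of equal factors of length $2\lambda+1$. Thus
\[
\pi(n)=\pi\big(n-(f_i-f_h)\big)\qquad\text{for }|n-m-f_i|\le f_1+\rho+b_1.
\]
Apply Lemma~\ref{hop} with $(u,u')=(f_h,f_i)$ and $(b,b')=(f_1,f_i)$. This makes $W$ available at $m^*=m+f_i-f_1$. Then apply it repeatedly with the same $(u,u')$ and with $(b,b')=(b_0,b_1)$. In this way we reach any $m'\in[m^*,m^*+\rho]$ that is congruent to $m$ modulo $a$.

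For larger $m'$ we use induction. Among $m'+f_1,\dots,m'+f_R$ there are two, say $m'+f_h<m'+f_i$, with the same pattern. The number $m''=m'-(f_{i+1}-f_i)$ lies in $[m^*,m')$ and is congruent to $m$, so $W$ can be made available at $m''$. Lemma~\ref{hop}, applied at $m''$ with $(u,u')=(f_h,f_i)$ and $(b,b')=(f_i,f_{i+1})$, makes it available at $m'$.

Every $m'\ge m+M$ is at least $m^*$, and all instructions used to reach $m'$ end by tick $m'+\max(f_R,b_1)+c\le m'+M$.
\end{proof}

From now on we fix $u<u'$ among the $f_i$ with $s=u'-u\ge M$. Note that $a$ divides $s$. We can now produce the next tick.

\begin{proposition}\label{tick}
There are an integer $n_0\ge u'+c$ and, for each scale $\ell$, an integer $x_\ell\in[0,\ell)$ with the following property. Consider clocks with $t_m<(m+1)\ell$ for $m\le n_0$. For every $n>n_0$ there is a rigid routine $\mathcal R_n$ that ends by tick $n-1$ and has a \emph{signal track} whose first nonzero output from time $(n-1)\ell$ on occurs at time
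\[
n\ell+x_\ell+\delta\qquad\text{for some }\delta\in[0,\ell).
\]
\end{proposition}

\begin{proof}
There are $n_2>n_1\ge M+2$ with $n_1\equiv n_2\pmod a$ and
\[
\tau(n_1-2)=\tau(n_2-2),\qquad\tau(n_1-1)=\tau(n_2-1),\qquad\tau(n_1)\ne\tau(n_2).
\]
Otherwise $\tau(n)$ would be determined, for large $n$, by the two preceding letters and the residue of $n$ modulo $a$, and $\tau$ would be eventually periodic. Let $x_\ell$ be the least $y\ge0$ with $\theta[n_1\ell+y]\neq\theta[n_2\ell+y]$. By~\eqref{type} we have $x_\ell<\ell$.

For $n\ge s+M+2$ let $n'$ be the least integer $n'\ge s+M+2$ with
\begin{equation}\label{nprime}
n'\equiv n\pmod a\qquad\text{and}\qquad\tau(n'+y)=\tau(n+y)\quad(-s-2\le y\le1).
\end{equation}
There are only finitely many residues and words involved, so $n'$ is bounded as $n$ varies. Choose $n_0\ge u'+c+M+a$ so large that $m=n-n'$ and $n-n_2$ both exceed $u'+c+2M+a$ for all $n>n_0$.

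The routine $\mathcal R_n$ first reads the signal track with $(u,u')$, which makes its old content $G$ available at $s$. By Lemma~\ref{transport} we make $G$ available at $m$ and at $m+s$. Next, let $\mu\in[M,M+a)$ be congruent to $n-n_1$ modulo $a$, and put $\delta=t_\mu-\mu\ell\in[0,\ell)$. A pulse at $t_\mu$ on a spare track makes $z^\delta$ available at $\mu$. By Lemma~\ref{transport} we make it available at $n-n_2$ and at $n-n_1$. Finally we transfer these four polynomials to the signal track, with signs such that its total input is
\[
(1-z^{m\ell})(1-z^{s\ell})G+z^{\delta}\big(z^{(n-n_2)\ell}-z^{(n-n_1)\ell}\big).
\]
The four transfers take place after the test on the signal track, so the routine is rigid. It ends by tick $n-1$, because $m+s+M\le n-2$ and $n-n_1+M\le n-2$.

The polynomial $(1-z^{s\ell})G$ has degree less than $(s+1)\ell$. By~\eqref{type} and~\eqref{nprime}, the first summand therefore contributes nothing to the output on $[(n-1)\ell,(n+2)\ell)$. The second summand contributes $\theta[n_2\ell+y]-\theta[n_1\ell+y]$ at time $n\ell+\delta+y$. This is zero for $-2\ell\le y<x_\ell$ and nonzero for $y=x_\ell$.
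\end{proof}

\section{Undecidability for all rational bases}\label{sec:6}

We now run the routines on the scales $K,K^2,K^3,\dots$, letting each scale supply the first ticks of the next one.

\begin{theorem}\label{simulation}
Let $\theta\in\F_q[[z]]$ be irrational and algebraic, and let $\M$ be a nondeterministic Turing machine. There is a $\theta$-automaton $\A$ and a computable map $x\mapsto w_x$ from words to finite paths in $\A$ such that $w_x$ begins a clean run if and only if $\M$ has an infinite computation on $x$. From any such run an infinite computation can be computed.
\end{theorem}

\begin{proof}
Fix a scale $K\ge n_0+2$ and put $\ell_j=K^j$. We describe $\A$ in three parts and then analyze its runs.

\emph{The clock.} A run proceeds in overlapping stages. Stage $j$ works on the scale $\ell_j$ with ticks $t_{j,1},\dots,t_{j,Kn_0}$. The automaton has two banks of tracks, and stage $j$ uses the bank $j\bmod2$. On this bank it carries out all routines $\mathcal R_n$ with $n_0<n\le Kn_0$, each on its own tracks. For $n\le n_0$ the ticks are inherited,
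\begin{equation}\label{inherit}
t_{j,n}=t_{j-1,Kn},
\end{equation}
which makes sense because $n_0<Kn\le Kn_0$. For $n>n_0$, the tick $t_{j,n}$ is the first time after $t_{j,n-1}$ at which the signal track of $\mathcal R_n$ has nonzero output.

This needs only a finite \emph{counter} $(j\bmod2,n)$ with $n_0\le n<Kn_0$. It records that the last tick of stage $j$ had index $n$, and hence that the last tick of stage $j+1$ had index $\lfloor n/K\rfloor$. (If this is $0$, stage $j+1$ has not begun.) On reaching $n=Kn_0$ the counter passes to $(j+1\bmod 2,n_0)$.

\emph{The tape.} We write configurations of $\M$ as words over an alphabet of nonzero vectors in some $\F_q^h$, in the usual way. A successor of a configuration is at most one letter longer, and a finite automaton reading both words in parallel can check the successor relation. There are two further groups of $h$ tracks, called \emph{stores}. In stage $j$ the automaton reads each track of the store $j\bmod2$ with $(u,u')$, so that it sees the old content of this store during the zone $I_s$. It guesses where the last maximal block of nonzero letters of this content begins, and writes a successor of that configuration on the other store, simultaneously with the block. By the end of $I_s$ it checks that it has done so and that the block was indeed the last one. The stores receive no other input.

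\emph{The start.} There is an additional state with a loop for every label. From it $\A$ may pass to any other state, and no edge leads back to it. Given $x$, choose $j_0\ge1$ such that $\ell_{j_0}$ exceeds the length of the initial configuration, and put $t_{j_0,n}=n\ell_{j_0}$ for $n\le n_0$. The path $w_x$ stays in the additional state until time $t_{j_0,n_0}$, and it enters the counter value $(j_0\bmod2,n_0)$ at this time. Its inputs are as follows. The bank $j_0\bmod 2$ receives what its routines prescribe for this clock, with old contents zero and correct guesses. The store $j_0+1\bmod2$ receives the initial configuration, starting at time $0$. All other inputs are zero. The outputs along $w_x$ are computable, since the coefficients of $\theta$ are.

Now consider a clean run that begins with $w_x$. We claim that all ticks of the stages $j\ge j_0$ occur and satisfy
\begin{equation}\label{claim}
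t_{j,n}\in
\begin{cases}
[n\ell_j,(n+1)\ell_j)&\text{for }n\le n_0,\\
n\ell_j+x_{\ell_j}+[0,\ell_j)&\text{for }n>n_0.
\end{cases}
\end{equation}
Assume this for the stages before $j$. If $j>j_0$, the first case follows from~\eqref{inherit}, because $2\ell_{j-1}\le\ell_j$. The bank of stage $j$ was last used before the time $(Kn_0+2)\ell_{j-2}\le\ell_j$, if at all, so its old contents have degree less than $\ell_j$. Let $n>n_0$ and assume~\eqref{claim} for smaller indices. Then $t_{j,1},\dots,t_{j,n-1}$ is a clock as in Proposition~\ref{tick}. The routine $\mathcal R_n$ has ended by $t_{j,n-1}$ and has passed its tests. By rigidity its guesses were the correct ones. Since $(n-1)\ell_j\le t_{j,n-1}<n\ell_j+x_{\ell_j}$, Proposition~\ref{tick} gives~\eqref{claim} for $n$. This proves the claim.

Next we follow the tape. Let $j>j_0$. Suppose that the old content of the store $j\bmod2$ has degree less than $\ell_j-1$ and that its last block is a configuration $C_j$. This holds for $j=j_0+1$, with the initial configuration. Reading is rigid, so the automaton sees $C_j$ and writes a successor $C_{j+1}$ on the other store, within $[s\ell_j,(s+1)\ell_j)$. All earlier inputs of that store precede $\ell_j$, and $(s+1)\ell_j\le\ell_{j+1}-1$. So the hypothesis holds for $j+1$. The run thus displays an infinite computation of $\M$ on $x$.

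Conversely, suppose that $\M$ has an infinite computation on $x$. Continue $w_x$ by making the correct guesses and by writing the successive configurations of this computation. The correct guesses depend only on old contents, on the stores, and on earlier ticks. The same induction shows that~\eqref{claim} holds and that all tests are passed, so we obtain a clean run.
\end{proof}

Our main result follows.

\begin{theorem}\label{main}
Let $P,Q\in\F_q[X]$ be coprime with $\deg P>\deg Q\ge1$, and let $\beta=P/Q$. There is a simple set $S\subseteq\T$ such that no algorithm decides for a given disc $D\not\ni 0$ whether $Z_\beta(S)\cap D\ne\emptyset$. For simple sets $D\not\ni0$ this problem is $\Pi_1^0$-complete.
\end{theorem}

\begin{proof}
Take $\theta$ from Proposition~\ref{reduction}, and apply Theorem~\ref{simulation} to a deterministic universal machine $\M$. We obtain a set $S$ such that $Z_\beta(S)$ meets $D_{w_x}$ if and only if $\M$ does not halt on $x$. With Lemma~\ref{upper} this gives $\Pi_1^0$-completeness. An algorithm for discs would also handle their finite unions.
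\end{proof}

Together with Proposition~\ref{poly}, this shows that the existence of $Z$-numbers in a given disc is decidable exactly for the polynomial bases.

\begin{corollary}\label{noncomp}
If $\deg Q\ge1$, there are a simple set $S\subseteq\T$ and a disc $D$ such that $Z_\beta(S)\cap D$ is nonempty but contains no series with computable coefficients. In particular, it contains no element that is algebraic over $\F_q(X)$.
\end{corollary}

\begin{proof}
Let $A_0$ and $A_1$ be disjoint recursively enumerable sets that no computable set separates. Let $\M$ guess bits $y_0,y_1,\dots$ while enumerating both sets, and let it halt on finding some $i\in A_k$ with $y_i\ne k$. It has infinite computations, but no computable one. Apply Theorem~\ref{simulation} and Proposition~\ref{reduction}, and take one of the discs of $D_{w_x}$ that meets $Z_\beta(S)$. Algebraic series are computable by Christol's Theorem.
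\end{proof}

The language $W_{P/Q}$ of~\cite{LMST} consists of the strings $s_0s_1\cdots$ of polynomials of degree less than $\deg P$ for which the recursion $v_0=0$, $v_{n+1}=(Pv_n+s_n)/Q$ stays in $\F_q[X]$. It is shown in \cite[Section~4]{LMST} that $W_{P/Q}$ is not regular if $\deg Q\ge1$. Since emptiness is decidable for intersections of regular $\omega$-languages, the next statement is stronger.

\begin{corollary}\label{buchi}
If $\deg Q\ge1$, no algorithm decides whether a given B\"uchi automaton accepts some string of $W_{P/Q}$.
\end{corollary}

\begin{proof}
By \cite[Section~5]{LMST}, the strings of $W_{P/Q}$ correspond bijectively to the series $\alpha\in\T$, with $v_n=\lfloor\alpha\beta^n\rfloor$ and
$\{\alpha\beta^n\}=\sum_{i\ge0}(s_{n+i}/P)\beta^{-i}$.
Given $S$ and $D\not\ni0$, choose $h\ge0$ with $\beta^{-h}D\subseteq\T$. The condition $\alpha\in\beta^{-h}D$ concerns a prefix of the string. The condition $\{\alpha\beta^n\}\in S$ concerns a factor of fixed length starting at $n$. A B\"uchi automaton can check the former, and the latter for all $n\ge h$. Now use Theorem~\ref{main}.
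\end{proof}

\section{Artin--Schreier bases}\label{sec:7}

In Mahler's original formulation no initial disc is prescribed. Removing the disc means that runs may start in any state, after an arbitrary finite input, and the construction of Section~\ref{sec:6} does not survive this. In this section we overcome the difficulty for bases attached to the lacunary series
\[
\vartheta=\sum_{j\ge0}z^{p^j}.
\]

\begin{definition}[Artin--Schreier base]
We call $\beta$ an \emph{Artin--Schreier base} if $1/\beta=Y-Y^p$ for some nonzero $Y\in\F_q(X)\cap\T$.
\end{definition}

The map $Y\mapsto Y-Y^p$ is an isometry of $\T$ onto itself. Hence these bases are dense in $\{\gamma\in\F_q((X^{-1})):|\gamma|>1\}$.

\begin{example}
For $q=2$ and $Y=1/(X+1)$ we get $\beta=(X^2+1)/X$. For any $q$, the choice $Y=1/X$ gives $\beta=X^p/(X^{p-1}-1)$.
\end{example}

\begin{lemma}\label{ASreduction}
Let $\beta$ be an Artin--Schreier base. From a $\vartheta$-automaton $\A$ one can compute a simple set $S\subseteq\T$ such that $Z_\beta(S)\ne\emptyset$ if and only if $\A$ has a run.
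\end{lemma}

\begin{proof}
With $z=1/\beta$ we have $Y=\vartheta$. Write $Y=Y_1/Y_2$ with polynomials $Y_1,Y_2$, and let $L$ be the length of the codes for $\A$. Put $F=\sigma(Y_2^L\alpha)$ and $G=\sigma(Y_1^L\alpha)$. Then $G=\vartheta^LF=\vartheta(z^L)F$, and $F$ ranges over all of $\F_q((z))$ as $\alpha$ varies. So $\A$ has a run if and only if $(F,G)$ is admissible for some $\alpha$, which is then nonzero. Lemma~\ref{local} finishes the proof.
\end{proof}

\begin{theorem}\label{AS}
Let $\beta$ be an Artin--Schreier base. The problem of deciding for a given simple set $S\subseteq\T$ whether $Z_\beta(S)\ne\emptyset$ is $\Sigma_2^0$-complete. In particular, it is undecidable.
\end{theorem}

\begin{proof}
Whether a deterministic Turing machine $\M$ fails to halt on some input is a $\Sigma_2^0$-complete problem \cite[Chapter~IV]{Soare}. By Lemmas~\ref{upper} and~\ref{ASreduction}, it suffices to construct from $\M$ a $\vartheta$-automaton that has a run exactly in this case.

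We assume that $\M$ has a one-sided tape and never falls off its left end. A \emph{cell} is a nonzero vector in some $\F_q^h$ that records a tape symbol, the state of the head or its absence, and whether the cell is \emph{leftmost}. Let $\Phi(y_-,y,y_+)$ be $0$ if $y$ is not a cell. Otherwise let it be the cell $y$ after one step of $\M$, given the neighbors $y_-$ and $y_+$. Here neighbors that are not cells are ignored, $y_-$ is ignored if $y$ is leftmost, and $y_+$ is ignored if it is leftmost. Conflicts between several heads are resolved in some fixed way. Thus a \emph{row}, that is, an initial segment of a configuration, evolves correctly under $\Phi$, except that the head disappears if it leaves the row.

\emph{The automaton.} There are four tracks $C,U,E,E'$ and two groups $B_1,B_2$ of $h$ tracks. The rules are the following.
\begin{enumerate}
\item The input of $C$ is $1$ and the input of $U$ is $0$.
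\item The difference $(\vartheta C)[n]-(\vartheta C)[n-1]$ is $0$ or $1$. Whenever it is $1$, a \emph{phase} in $\Z/p^3\Z$ increases by $1$.
\item In phase $0$, the input of $E$ is $1$ and the input of $E'$ is the output of $U$.
\item In phase $p$, at times when the output of $E$ is not $1$, the input of $B_1$ is obtained by applying $\Phi$ to the output sequence of $B_2$. On each maximal interval in which the phase is $p$ and the output of $E$ is $1$, the input of $B_1$ is an initial segment of the initial configuration of $\M$ for some word. The letters of this word may be placed only at times when the output of $E'$ is nonzero.
\item In phase $2p$, the input of $B_2$ is obtained by applying $\Phi$ to the output sequence of $B_1$.
\item All other inputs are zero, and no input of $B_1$ or $B_2$ contains a halting state.
\end{enumerate}
A finite graph can enforce these rules. The output at time $n+1$ that is needed for $\Phi$ is guessed and checked one step later. We call $0$, $p$ and $2p$ the \emph{working phases}.

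\emph{Suppose that $\M$ does not halt on a word $x$ of length $k$.} Take $C=1/(1-z)$ and $U=\sum_{0\le i<k}z^i$. Start at a time $p^{j_0}>pk$, with all other tracks zero before it. The phase changes exactly at the powers of $p$, and we let it be $j$ on $[p^j,p^{j+1})$. If a power series $B$ vanishes on $[p^{J-1},p^{J+1})$, then
\[
(\vartheta B)[p^J+y]=B[y]\qquad(0\le y<p^{J+1}-p^J).
\]
So in rules (4) and (5), the outputs that are used reproduce the whole earlier input of their tracks, shifted by $p^J$. In phase $p$ the output of $E$ is $1$ on the translates of the earlier intervals of phase $0$, and the output of $E'$ is nonzero at the first $k$ times of each of them. There we write the initial configuration for $x$. These translates are disjoint from the translates of the earlier intervals of phase $2p$, which carry the output of $B_2$. By induction, the inputs of $B_1$ and $B_2$ consist of disjoint rows, each of which comes from the computation on $x$ or has lost its head. No halting state appears, and we have a run.

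\emph{Suppose that there is a run.} By rule (1), $U$ and $V=(1-z)C$ are Laurent polynomials, and $V(1)=1$. Choose $d$ such that their exponents and the starting time lie in $[-d,d]$, and such that no track has an input before time $-d$. For large $j$ put $G_j=(p^j+d,p^{j+1}-d)$. The series $\vartheta V$ and $\vartheta U$ vanish on $G_j$, so the phase is constant there. Around $p^j$ the series $\vartheta V$ shows a copy of $V$. By rule (2) all nonzero coefficients of $V$ equal $1$, and their number $\nu$ satisfies $\nu\equiv1\pmod p$. From $G_{j-1}$ to $G_j$ the phase increases by $\nu$. Hence every phase is taken on infinitely many $G_j$, and no two consecutive intervals $G_{j-1},G_j$ both have a working phase.

Let $B$ be one of $E,E',B_1,B_2$. Let $J$ be large and such that $G_J$ has a working phase other than the one in which $B$ receives input. Then $B$ vanishes on $G_{J-1}\cup G_J$. We claim that
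\begin{equation}\label{replay}
(\vartheta B)[p^J+y]=B[y]\qquad\text{for }y\in G_j,\ j\le J-2,\ j\text{ large}.
\end{equation}
Indeed, the left side is $\sum_iB[p^J+y-p^i]$. For $i>J$ the index is less than $-d$. For $i<J$ it lies in $G_{J-1}\cup G_J$, because $d<y<p^{J-1}$ and $|y-p^i|>d$. Only the term $i=J$ remains.

Take a large $j$ such that $G_j$ has phase $0$. Then $E$ is $0$ on $G_{j-1}$ and $1$ on $G_j$, while $E'$ is $0$ on $G_j$. Choose $j<J_1<J_2<\cdots$ such that the phases of $G_{J_1},G_{J_2},\dots$ are alternately $p$ and $2p$. By~\eqref{replay}, one of the maximal intervals in rule (4) contains $p^{J_1}+G_j$ and begins at $p^{J_1}+y_0$ with $p^j-d\le y_0\le p^j+d+1$. The output of $E'$ vanishes on $p^{J_1}+G_j$. Consequently, on
\[
H_1=p^{J_1}+[y_0,y_0+p^{j-1})\subseteq G_{J_1}
\]
the group $B_1$ holds the first $p^{j-1}$ cells of the initial configuration for a word $x_j$ of length at most $2d+1$.

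Put $H_{i+1}=p^{J_{i+1}}+H_i\subseteq G_{J_{i+1}}$. By~\eqref{replay}, the output that is read on $H_{i+1}$ is the input that was written on $H_i$. If the phase on $H_{i+1}$ is $p$, the output of $E$ there is $0$, since $H_i$ has phase $2p$. So in both cases $\Phi$ is applied. By induction, the first $p^{j-1}-i$ letters written on $H_{i+1}$ are the first cells of the configuration of $\M$ on $x_j$ after $i$ steps. At that moment the head is among the first $i+1$ cells. By rule (6), $\M$ does not halt on $x_j$ in fewer than $p^{j-1}/2$ steps. There are only finitely many words of length at most $2d+1$, so one of them equals $x_j$ for infinitely many $j$. On this word $\M$ never halts.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{AS} uses that $\vartheta$ has long gaps. They provide a clock that works whatever was written before the start. We do not know whether the condition $Z_\beta(S)\ne\emptyset$, without an initial disc, is undecidable for every base with $\deg Q\ge1$.
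\end{remark}

\end{document}
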